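# Spectral residues in every order: explicit inversion and a Cauchy–Hadamard theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Milson's inversion formula recovers a formal second-order operator from its spectral residues. We prove an explicit inversion formula for operators of every order, with an arbitrary scalar indicial polynomial and noncommuting coefficients. For matrix coefficients we then determine the exact exponential growth rate of the residues. Their radius of convergence is the radius of the largest disc to which the operator continues meromorphically with trivial local monodromy. As an application, we construct an entire periodic potential with spectrum $[0,\infty)$ that has infinitely many Fourier modes of each sign. This answers a question of Papanicolaou in the negative.

## 1. Introduction

### 1.1. Setting

Let $A$ be a unital associative $\mathbb C$-algebra, let $D=z\,d/dz$, and let $P\in\mathbb C[k]$ be any monic polynomial of degree $N\ge2$. Consider

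$$L=P(D)+\sum_{j=0}^{N-2}u_j(z)D^j=P(D)+\sum_{n\ge1}z^nU_n(D), \tag{1}$$

where $u_j\in zA[[z]]$, so that $U_n\in A[k]$ has degree at most $N-2$. For $A=\mathbb C$, every monic operator in $D$ of order $N$ with power series coefficients takes this form after a gauge transformation.

Put $\Delta_n(k)=P(k)-P(k+n)$. This polynomial has degree $N-1$ and leading coefficient $-Nn$. The equation $L\psi=P(k)\psi$ has the Frobenius solution $z^k\phi(z,k)$, where $\phi=\sum_{n\ge0}\phi_n(k)z^n$ and

$$\phi_0=1,\qquad \Delta_n(k)\phi_n(k)=\sum_{j=0}^{n-1}U_{n-j}(k+j)\phi_j(k). \tag{2}$$

For $a\in\mathbb C$ and $n\ge1$, let $\mu(a,n)$ be the order of vanishing of $\Delta_n$ at $a$. Call $(a,n)$ a *resonance* if $\mu(a,n)>0$. Call it *isolated* if $\mu(a,n)=1$ and $a,a+n$ are the only points of $a+\mathbb Z$ where $P$ takes the value $P(a)$. For an isolated resonance put

$$\rho_{a,n}=\operatorname{Res}_{k=a}\phi_n(k).$$

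All but finitely many resonances are isolated (Lemma 2). For $P=k^N$ all of them are, and they are the pairs $(n/(\omega-1),n)$ with $\omega^N=1$, $\omega\ne1$.

For a composition $(p_1,\dots,p_l)$ we write $s_i=p_1+\dots+p_i$ and $s_0=0$.

### 1.2. Previous results

For $P=k^2$, Milson [6] uses the normalization $\rho_n=-2\rho_{-n/2,n}$. He proves that $(U_n)\mapsto(\rho_n)$ is a bijection with inverse

$$U_n=\sum_{p_1+\dots+p_l=n}\frac{(-1)^{l-1}n}{(p_1+p_2)\cdots(p_{l-1}+p_l)}\,\rho_{p_1}\cdots\rho_{p_l}. \tag{3}$$

Such chains of denominators go back to the trace method of Wadati and Sawada [13]. Milson also asks whether classes of potentials can be characterized by the decay of their residues.

With $z=e^{it}$, the scalar residues are, up to normalization, the norming numbers of Gasymov [3]. Gasymov also treated $P=k^{2m}$, obtaining a recursive reconstruction that converges for small data; see the account in [2].

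Pastur and Tkachenko [9] characterized the data of scalar second-order operators with potential in the Hardy space $H^2$. Their conditions are that $(n\rho_n)\in\ell^2$ and that a certain Fredholm determinant has no zero in the closed unit disc. Efendiev [2] gave an analogous characterization for scalar operators with $P=k^{2m}$. Veliev [12] studied $L^1$ potentials in order two. All these analytic results concern coefficients with no singularity in the disc.

Operators with trivial monodromy have been studied separately, for example by Duistermaat and Grünbaum [1], Weikard [15] and Ishkin [4].

### 1.3. New results

We first define residues at all resonances, in the manner of a Poincaré–Dulac normal form. Put $h_{a,0}=1$ for every $a\in\mathbb C$. Inductively define $h_{a,n}\in A[[\epsilon]]$ and $R_{a,n}\in A[\epsilon]$, with $\deg R_{a,n}<\mu(a,n)$, by division with remainder:

$$\sum_{j=0}^{n-1}U_{n-j}(a+j+\epsilon)h_{a,j}-\sum_{m=1}^{n-1}h_{a+m,n-m}R_{a,m}=\Delta_n(a+\epsilon)h_{a,n}+R_{a,n}. \tag{4}$$

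We call the $R_{a,n}$ the *spectral residues* of $L$. They vanish off the resonances. At an isolated resonance, $R_{a,n}=\Delta_n'(a)\rho_{a,n}$ (Lemma 1). Set

$$G_{a,n}(\epsilon)=\sum_{p_1+\dots+p_l=n}(-1)^{l-1}\frac{R_{a+s_{l-1},p_l}\cdots R_{a+s_1,p_2}R_{a,p_1}}{\prod_{i=0}^{l-1}\Delta_{n-s_i}(a+s_i+\epsilon)}. \tag{5}$$

This also vanishes unless $(a,n)$ is a resonance.

A *word* $\mathbf w=((a_1,p_1),\dots,(a_l,p_l))$ is a nonempty finite sequence of resonances. Its weight is $|\mathbf w|=\sum p_i$. For a scalar rational function $F(k,t_1,\dots,t_l)$, put

$$\langle F\rangle_{\mathbf w}=\operatorname{Res}_{t_1=a_1}\cdots\operatorname{Res}_{t_l=a_l}\;F\,G_{a_l,p_l}(t_l-a_l)\cdots G_{a_1,p_1}(t_1-a_1).$$

The innermost residue is taken first, with the other variables treated as indeterminates.

**Theorem A.** *For every $P$ and $A$, the map $L\mapsto(R_{a,n})$ is a bijection from the operators (1) onto all families $R_{a,n}\in A[\epsilon]$ with $\deg R_{a,n}<\mu(a,n)$. Its inverse is the finite sum*

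$$U_n(k)=\sum_{|\mathbf w|=n}\left\langle\ \prod_{i=1}^{l-1}\frac1{t_i+p_i-t_{i+1}}\ \sum_{i=1}^l\frac{\Delta_{p_i}(k+s_{i-1})}{k+s_{i-1}-t_i}\right\rangle_{\mathbf w}. \tag{6}$$

*If all resonances are isolated, this becomes*

$$U_n(k)=\sum_{|\mathbf w|=n}\ \prod_{i=1}^{l-1}\frac1{a_i+p_i-a_{i+1}}\left(\sum_{i=1}^l\frac{\Delta_{p_i}(k+s_{i-1})}{k+s_{i-1}-a_i}\right)\rho_{a_l,p_l}\cdots\rho_{a_1,p_1}. \tag{7}$$

For $P=k^2$ the inner sum in (7) is $-2n$ and the denominators are $(p_i+p_{i+1})/2$. Reversing the compositions gives (3). For scalar operators with $P=k^{2m}$, formula (7) solves Gasymov's recursions in closed form. Formula (6) also covers multiple and chained resonances, where $\phi$ can have higher-order poles.

Now let $A=M_d(\mathbb C)$. Define $r_*\in[0,\infty]$ by

$$\frac1{r_*}=\limsup_{n\to\infty}\ \max_a\|\rho_{a,n}\|^{1/n}.$$

**Theorem B.** *For $0<r\le\infty$ the following are equivalent.*

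1. *$r_*\ge r$.*
2. *The $u_j$ converge near $0$ and extend meromorphically to $|z|<r$. For every $\lambda\in\mathbb C$, all solutions of $L\psi=\lambda\psi$ are meromorphic near every point of $0<|z|<r$.*
3. *The $u_j$ converge near $0$ and extend holomorphically to $\{|z|<r\}\setminus E$, where $E$ is closed and discrete in the disc and $0\notin E$. For every $\lambda\in\mathbb C$, the equation $L\psi=\lambda\psi$ has trivial monodromy around each point of $E$.*

*Moreover, the poles of the coefficients of $L$ in $|z|<r_*$ form exactly the set $Z$ where $I-K(z)$ is not invertible. Here $K(z)$ is the explicit compact operator (12) built from the residues.*

In particular, the series $\sum z^nU_n$ produced by the inversion formula has radius of convergence exactly $\min(r_*,\operatorname{dist}(0,Z))$.

The operator $K(z)$ generalizes the matrices whose determinants are required to be nonzero in [2, 9]. Theorem B drops that requirement and identifies all the operators that result. It concerns open discs, and does not address the boundary regularity studied in those papers. Its main new implication is $3\Rightarrow1$: singularities with trivial monodromy do not limit the decay of the residues.

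For example, for $L=D^2+vz/(1-z)^2$, Milson found
$$\rho_n=v\prod_{j=1}^{n-1}\Big(1+\frac v{j(j+1)}\Big).$$
Thus $r_*=1$, except at the monodromy-free values $v=-m(m+1)$, $m=0,1,\dots$, where $r_*=\infty$.

Gasymov's potentials $\sum_{n\ge1}c_ne^{int}$, with $\sum|c_n|<\infty$, have spectrum $[0,\infty)$. Papanicolaou [7, §1] asked whether, under some smoothness requirement, every periodic potential with this spectrum is a Gasymov potential or the complex conjugate of one. The question is listed as open in [14]; see also [8]. Soliton potentials give real-analytic counterexamples, but these have complex poles. We show that even being entire is not enough.

**Theorem C.** *There is an entire $2\pi$-periodic function $q$ such that $-d^2/dt^2+q$ on $L^2(\mathbb R)$ has Hill discriminant $2\cos(2\pi\sqrt\lambda)$ and spectrum $[0,\infty)$, while $\hat q(n)\neq0$ for infinitely many positive and infinitely many negative $n$.*

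## 2. Proof of Theorem A

Write $\operatorname{PP}_a$ for the principal part at $k=a$, and define

$$K_{a,n}g=\operatorname{PP}_a\big[g(k+n)G_{a,n}(k-a)\big].$$

**Lemma 1.** *For every $a$, each coefficient of the $z$-series*

$$\phi(z,k)-\sum_{n\ge1}z^n\phi(z,k+n)G_{a,n}(k-a) \tag{8}$$

*is regular at $k=a$. If $(a,n)$ is isolated, then $R_{a,n}=\Delta_n'(a)\rho_{a,n}$, the pole of $\phi$ at $a$ is at most simple, and*

$$\operatorname{Res}_{k=a}\phi(z,k)=z^n\phi(z,a+n)\rho_{a,n}. \tag{9}$$

In the classical cases, (9) is the relation used by Gasymov and Milson.

*Proof.* Put $T_{a,0}=1$ and $T_{a,n}=-G_{a,n}$ for $n\ge1$. Separating the first part $p_1=m$ in (5) gives

$$-\Delta_n(a+\epsilon)T_{a,n}=\sum_{m=1}^nT_{a+m,n-m}R_{a,m}.$$

Let $\Psi_a=z^{a+\epsilon}\phi(z,a+\epsilon)$ and $H_a=\sum_{n\ge0}\Psi_{a+n}T_{a,n}$. Since $L\Psi_{a+n}=P(a+n+\epsilon)\Psi_{a+n}$, we get

$$\big(L-P(a+\epsilon)\big)H_a=\sum_{m\ge1}H_{a+m}R_{a,m}.$$

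Write $H_a=z^{a+\epsilon}\sum_n H_{a,n}z^n$, so that $H_{a,0}=1$. Comparing coefficients gives (4) with $H$ in place of $h$. For given $R$, that recursion has a unique solution in $A((\epsilon))$. Hence $H_{a,n}=h_{a,n}\in A[[\epsilon]]$, which is the first assertion.

Let $(a,n)$ be isolated. Then $G_{a,m}=0$ for $m\neq n$, and $G_{a,n}=R_{a,n}/\Delta_n(a+\epsilon)$. By (2), $\phi$ is regular at $a+n$. So (8) shows that $\phi$ has at most a simple pole at $a$, with residue $z^n\phi(z,a+n)R_{a,n}/\Delta_n'(a)$. The coefficient of $z^n$ identifies $R_{a,n}/\Delta_n'(a)$ with $\rho_{a,n}$. ∎

**Bijectivity.** By (4) and induction, $R_{a,n}$ equals $U_n(a+\epsilon)$ modulo $\epsilon^{\mu(a,n)}$, plus a term depending only on $U_1,\dots,U_{n-1}$. Since $\sum_a\mu(a,n)=N-1$, Hermite interpolation shows that $U_n\mapsto(R_{a,n})_a$ is bijective once $U_1,\dots,U_{n-1}$ are fixed. Induction on $n$ proves bijectivity.

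**The formula.** For $n\ge1$, (2) shows that $\phi_n$ is rational and vanishes at infinity. It is therefore the sum of its principal parts, and Lemma 1 gives

$$\phi_n=\sum_{(a,p),\ p\le n}K_{a,p}\,\phi_{n-p}. \tag{10}$$

We have $\operatorname{PP}_ag(k)=\operatorname{Res}_{t=a}g(t)/(k-t)$. Iterating (10) therefore gives

$$\phi_n(k)=\sum_{|\mathbf w|=n}\Big\langle\frac{C_{\mathbf w}}{k-t_1}\Big\rangle_{\mathbf w},\qquad C_{\mathbf w}=\prod_{i=1}^{l-1}\frac1{t_i+p_i-t_{i+1}}.$$

Let $\tilde U_n$ be the right side of (6). For a word $\mathbf w$ of weight $n$, put

$$x_0=0,\qquad x_i=k+s_{i-1}-t_i,\qquad\delta_i=\Delta_{p_i}(k+s_{i-1})\qquad(1\le i\le l).$$

Then $x_{i+1}-x_i=t_i+p_i-t_{i+1}$ for $1\le i<l$, and $\sum_i\delta_i=\Delta_n(k)$.

Expand $\sum_{j=0}^{n-1}\tilde U_{n-j}(k+j)\phi_j(k)$. Iterated residues multiply when the factors involve disjoint sets of variables $t_i$. So each term corresponds to a word $\mathbf w$ whose first $i$ letters come from $\phi_j$ and whose remaining letters come from $\tilde U_{n-j}$, where $0\le i<l$. The total contribution of $\mathbf w$ is

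$$\Big\langle\frac{C_{\mathbf w}}{x_1}\sum_{i=0}^{l-1}(x_{i+1}-x_i)\sum_{m>i}\frac{\delta_m}{x_m}\Big\rangle_{\mathbf w}=\Big\langle\frac{C_{\mathbf w}}{x_1}\sum_{m=1}^l\delta_m\Big\rangle_{\mathbf w}=\Delta_n(k)\Big\langle\frac{C_{\mathbf w}}{k-t_1}\Big\rangle_{\mathbf w}.$$

Thus $\tilde U$ satisfies (2) with the same $\phi$. Since (2) determines the $U_n$ from the $\phi_n$, we have $\tilde U=U$.

If all resonances are isolated, then $a_i+p_i\ne a_{i+1}$. Otherwise $P$ would take the same value at $a_i$, $a_i+p_i$ and $a_i+p_i+p_{i+1}$. Also, each $G_{a,p}$ has at most a simple pole at $0$, with residue $\rho_{a,p}$. So the residues in (6) are evaluations, which gives (7). ∎

## 3. Geometry of the resonances

From now on, $\zeta$ ranges over the $N$th roots of unity and $\omega$ over those different from $1$. The numbers $1/(\omega-1)$ have real part $-1/2$, and hence have distinct arguments. Let $S$ be the set of all $a$ that occur in a resonance $(a,n)$.

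**Lemma 2.**

(a) *For large $|k|$, the roots of $P(t)=P(k)$ are holomorphic functions $\kappa_\zeta(k)=\zeta k+O(1)$, with $\kappa_1(k)=k$ and $\kappa_\zeta'(k)\to\zeta$.*

(b) *For large $n$, the roots of $\Delta_n$ are simple and have the form*
$$a_{n,\omega}=\frac n{\omega-1}+c_\omega+O(1/n).$$
*They satisfy $\kappa_\omega(a_{n,\omega})=a_{n,\omega}+n$.*

(c) *All but finitely many resonances are isolated. The distances between distinct points of $S$ have a positive lower bound.*

*Proof.* The expression $k^{-N}(P(kt)-P(k))$ is a polynomial in $t$ and $1/k$ that reduces to $t^N-1$ at $1/k=0$. Similarly, $n^{-N}\Delta_n(nt)$ is a polynomial in $t$ and $1/n$ that reduces to $t^N-(t+1)^N$ at $1/n=0$. In both cases the degree in $t$ does not drop, and the limiting roots are simple. So the roots are holomorphic in $1/k$, respectively $1/n$, which gives the expansions.

The number $a_{n,\omega}+n=\omega a_{n,\omega}+O(1)$ is a root of $P(t)=P(a_{n,\omega})$. It must therefore be $\kappa_\omega(a_{n,\omega})$.

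No three roots of unity are collinear, so for large $|k|$ no three of the $\kappa_\zeta(k)$ are collinear. Together with (b), this proves (c). ∎

Put $\gamma(c)=0$ for $c\notin S$. For $a\in S$ put

$$\gamma(a)=\max_{n:\ \mu(a,n)>0}\Big(\gamma(a+n)+\sum_{m=0}^{n-1}\mu(a+m,n-m)\Big).$$

This recursion terminates because $P$ takes each value at most $N$ times. If $(a,n)$ is isolated, then $\gamma(a)=1$.

By (5), the sum over $m$ bounds the order of the pole of $G_{a,n}$ at $0$. So if $g$ has a pole of order at most $\gamma(a+n)$ at $a+n$, then $K_{a,n}g$ has a pole of order at most $\gamma(a)$. By (10), every $\phi_n$ has a pole of order at most $\gamma(a)$ at $a$.

## 4. Proof of Theorem B: from residues to the operator

The implication $2\Rightarrow3$ is immediate. In this section we assume $r_*>0$, prove $1\Rightarrow2$, and identify the poles. The Fredholm approach follows the pattern of [9].

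### 4.1. The Fredholm equation

Let $X$ be the Banach space of meromorphic functions

$$f(k)=\sum_{a\in S}\sum_{j=1}^{\gamma(a)}\frac{f_{a,j}}{(k-a)^j},\qquad f_{a,j}\in A,\qquad\|f\|=\sum\|f_{a,j}\|<\infty.$$

Let $X_a$ be the finite-dimensional subspace of functions with no pole other than $a$. Each $K_{a,n}$ maps $X$ boundedly into $X_a$, and it also maps entire functions into $X_a$. For an isolated resonance,

$$K_{a,n}g=\frac{g(a+n)\rho_{a,n}}{k-a}. \tag{11}$$

By Lemma 2, $\operatorname{Re}(a+n)=n/2+O(1)$, while the real parts of the points of $S$ are bounded above. So $\|K_{a,n}\|\le\|\rho_{a,n}\|$ for large $n$. Consequently

$$K(z)=\sum_{(a,n)}z^nK_{a,n} \tag{12}$$

is a holomorphic family of compact operators on $X$ for $|z|<r_*$, with $K(0)=0$. Likewise $K(z)1$ is a holomorphic $X$-valued function.

We use the analytic Fredholm theorem [11]: if $K$ is a holomorphic family of compact operators on a Banach space over a connected domain, and $I-K$ is invertible at one point, then it is invertible off a closed discrete set and its inverse is meromorphic. Thus $Z$ is discrete, and

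$$f(z)=(I-K(z))^{-1}K(z)1$$

is meromorphic in $|z|<r_*$, with poles only in $Z$. By (10), the Taylor series of $1+f$ is $\phi$. We write $\phi=1+f$ from now on.

### 4.2. Continuation of the coefficients and solutions

For $i\ge1$ put

$$m_i(z)=\sum_{(a,n)}z^n\operatorname{Res}_{k=a}\big[k^{i-1}K_{a,n}(1+f(z))\big]. \tag{13}$$

Since $|a|=O(n)$, this is a holomorphic family of bounded operators applied to $1+f(z)$. So $m_i$ is meromorphic in $|z|<r_*$, with poles only in $Z$.

By (10), expanding the $\phi_n$ at $k=\infty$ gives the formal series $\phi=1+\sum_im_i(z)k^{-i}$. Insert it in

$$\sum_ju_j(D+k)^j\phi=\big(P(k)-P(D+k)\big)\phi$$

and compare the coefficients of $k^{N-2},\dots,k^0$ in turn. This expresses each $u_j$ as a universal noncommutative polynomial in finitely many $D^sm_i$. Hence the $u_j$ are meromorphic in $|z|<r_*$, with poles only in $Z$. For $P=k^2$ the formula is $u_0=-2Dm_1$.

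For $\lambda$ outside a countable set, the roots $k_1,\dots,k_N$ of $P-\lambda$ are pairwise incongruent modulo $\mathbb Z$. The columns of the matrices $z^{k_i}\phi(z,k_i)$ then form a basis of solutions. At $z_0\in Z$ they have poles of order at most $M$, where $M$ is the pole order of $f$ at $z_0$. This bound does not depend on $\lambda$.

A fundamental matrix normalized at a regular point depends continuously on $\lambda$. Its monodromy around $z_0$ is trivial for a dense set of $\lambda$, hence for all $\lambda$. In the same way, the Laurent coefficients of order below $-M$ of its solutions vanish for all $\lambda$. This proves $1\Rightarrow2$.

### 4.3. Every point of $Z$ is a pole of $L$

Suppose that $z_0\in Z$ but all $u_j$ are holomorphic at $z_0$. Write $K=K(z_0)$.

For $k\notin S$, the function $z^k\phi(z,k)$ solves an equation that is regular at $z_0$, so it is holomorphic there. An element of $X$ that vanishes at all $k\notin S$ is zero. Hence $f$ is holomorphic at $z_0$.

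By $f=K(z)(1+f)$ and (11), the coefficients $f_{a,j}(z)$ decay exponentially in $|a|$, uniformly near $z_0$. By Cauchy's estimates, so do their derivatives. Therefore, for each $j\ge0$,

$$(D+k)^j\phi\,\big|_{z=z_0}=q_j+g_j,$$

where $q_j\in A[k]$ is monic of degree $j$ and $g_j\in X$.

The equation $f=K(z)(1+f)$ says that (8) is regular at $k=a$ for each $a$. Applying $(D+k)^j$ to (8) gives the same expression with $(D+k)^j\phi$ in place of $\phi$. So $g_j=K(q_j+g_j)$, that is, $Kq_j=(I-K)g_j$. Since $K$ commutes with left multiplication by $A$, we conclude that

$$Kq\in(I-K)X\qquad\text{for all }q\in A[k]. \tag{14}$$

By the Fredholm alternative, there is a bounded functional $\Lambda\neq0$ on $X$ with $\Lambda=\Lambda K$. For $b\in\mathbb C$ define the finite sum

$$\Lambda_b=\sum_{(a,n):\ a+n=b}z_0^n\,\Lambda K_{a,n}.$$

The value $\Lambda_b(g)$ depends on finitely many Laurent coefficients of $g$ at $b$. By (14), $\sum_b\Lambda_b(q)=0$ for every polynomial $q$.

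Fix $B\in A$ and write $\Lambda_b(Be^{tk})=e^{tb}\pi_b(t)$, where $\pi_b$ is a polynomial. By (11), all but finitely many $\pi_b$ are constants of size $O(e^{-\delta|b|})$, for some $\delta>0$. Also $\operatorname{Re}b\to+\infty$ along the endpoints of resonances. Hence $\sum_be^{tb}\pi_b(t)$ is holomorphic near $(-\infty,0]$. All its derivatives at $0$ vanish, so it vanishes on $(-\infty,0]$.

Suppose that some $\pi_b\ne0$, and let $\beta$ be the least real part of such a $b$. Dividing by $e^{\beta t}$ gives

$$\sum_{\operatorname{Re}b=\beta}e^{it\operatorname{Im}b}\pi_b(t)\to0\qquad(t\to-\infty).$$

After division by the highest power of $t$ present, this says that a nonzero finite trigonometric sum tends to zero, which is impossible. So all $\pi_b$ vanish, for every $B$. Equivalently, $\Lambda_b$ annihilates every function holomorphic at $b$.

For $g\in X_c$ we now have

$$\Lambda(g)=\sum_b\Lambda_b(g)=\Lambda_c(g)=\sum_{a+n=c}z_0^n\Lambda(K_{a,n}g),\qquad K_{a,n}g\in X_a.$$

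If a resonance $(a,n)$ ends at $c$, then strictly fewer resonances end at $a$ than at $c$. Induction on this number shows that $\Lambda$ vanishes on every $X_c$. These spaces span a dense subspace of $X$, so $\Lambda=0$, a contradiction.

## 5. Proof of Theorem B: from trivial monodromy to decay

Assume condition 3. We bound the Frobenius solution in all nonresonant directions of $k$, and then reach the residues by the Phragmén–Lindelöf principle.

### Step 1. Estimates near $z=0$

Choose $\eta>0$ so that distinct points of $S$ are more than $2\eta$ apart. Let $\mathbb C_\eta=\{k:\operatorname{dist}(k,S)\ge\eta\}$. We claim that

$$|\Delta_s(k)|\ge c\,(s+|k|)^{N-2}\qquad(k\in\mathbb C_\eta,\ s\ge1).$$

For large $s$, the roots of $\Delta_s$ have modulus $O(s)$ and are at least $c_1s$ apart. The root nearest to $k$ is at distance at least $\eta$ from it. Every other root $a$ satisfies $|k-a|\ge c_1s/2$, and hence $|k-a|\ge c_2(s+|k|)$. For the finitely many remaining $s$, an inequality of this last form holds for every root. This proves the claim.

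Since the $u_j$ converge near $0$, we have $\|U_n(k)\|\le C^n(1+|k|)^{N-2}$. Iterating (2) writes $\phi_n$ as a sum, over the $2^{n-1}$ compositions of $n$, of products of the factors $U_{p_i}(k+s_{i-1})/\Delta_{s_i}(k)$. Hence

$$\|\phi_n(k)\|\le C_1^n\qquad(k\in\mathbb C_\eta).$$

By the maximum principle, $\|(k-a)^{\gamma(a)}\phi_n(k)\|\le\eta^{\gamma(a)}C_1^n$ for $|k-a|\le\eta$ and $a\in S$. So for $|z|<1/C_1$ the series $\phi$ converges, is meromorphic in $k$, and satisfies (9).

### Step 2. Continuation

Put $z=e^x$, so that $D=\partial_x$. Let $\Pi=\{\operatorname{Re}x<\log r\}$ and $\tilde E=\exp^{-1}(E)$. The domain $\Pi$ is simply connected and all local monodromies are trivial. So every solution is single-valued on $\Pi\setminus\tilde E$. This applies in particular to the continuation of

$$\psi(x,k)=e^{kx}\phi(e^x,k),\qquad k\notin S.$$

Fix $x_0\in\Pi\setminus\tilde E$, and fix a point $x_1$ far to the left. Then

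$$\psi(x_0,k)=\sum_{j=0}^{N-1}W_j(P(k))\,\partial_x^j\psi(x_1,k),$$

where the $W_j$ are entire matrix functions. Apply Gronwall's inequality along a fixed path to the first-order system for $\big((1+|k|)^{-j}\partial_x^j\psi\big)_{j<N}$. It gives $\|W_j(P(k))\|\le Ce^{C|k|}$.

Therefore

$$\Phi(k):=e^{-kx_0}\psi(x_0,k)$$

is meromorphic, and is $O(e^{C|k|})$ on $\mathbb C_\eta$. At an isolated resonance its pole is at most simple. Since $P(a)=P(a+n)$, relation (9) gives

$$\operatorname{Res}_{k=a}\Phi=e^{nx_0}\,\Phi(a+n)\,\rho_{a,n}. \tag{15}$$

### Step 3. Nonresonant directions

**Lemma 3.** *Let $|\xi|=1$, and suppose that $(\omega-1)\xi\notin(0,\infty)$ for every $\omega$. Then $\Phi(k)=1+O(1/|k|)$ when $|k|$ is large and $k/|k|$ is close to $\xi$.*

The proof is asymptotic integration in the style of Levinson [5], carried out on several rays at once. Trivial monodromy ensures that all the rays give the same Cauchy data at $x_0$.

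*Proof.* Such $k$ lie outside $S$, by Lemma 2. For each $\omega$, the open half-planes
$$\{v:\operatorname{Re}v<0\}\quad\text{and}\quad\{v:\operatorname{Re}((\omega-1)\xi v)>0\}$$
intersect. Since $\tilde E$ is countable, we can choose a unit vector $v_\omega$ in their intersection such that the ray $\Gamma_\omega=x_0+[0,\infty)v_\omega$ misses $\tilde E$.

The functions $u_j(e^x)$ are integrable on each of these rays. For the $k$ under consideration,

$$\operatorname{Re}\big((\kappa_\omega-k)v_\omega\big)>0. \tag{16}$$

Let
$$\ell_\zeta(t)=\frac{P(t)-P(k)}{(t-\kappa_\zeta)P'(\kappa_\zeta)}$$
be the Lagrange polynomials for the nodes $\kappa_\zeta$, and put $y_\zeta=e^{-kx}\ell_\zeta(\partial_x)\psi$. These functions are single-valued. Lagrange interpolation gives
$$e^{-kx}\partial_x^j\psi=\sum_\zeta\kappa_\zeta^jy_\zeta\qquad(0\le j<N).$$
The differential equation becomes

$$y_\zeta'=(\kappa_\zeta-k)y_\zeta+g_\zeta,\qquad g_\zeta=-\frac1{P'(\kappa_\zeta)}\sum_{j=0}^{N-2}\sum_{\zeta'}\kappa_{\zeta'}^j\,u_j(e^x)\,y_{\zeta'}.$$

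As $\operatorname{Re}x\to-\infty$, we have $y_\zeta\to\ell_\zeta(k)=\delta_{\zeta,1}$. So, for each fixed $k$,

$$M=\max_{\zeta,\omega}\ \sup_{\Gamma_\omega}\|y_\zeta\|<\infty.$$

Since $|P'(\kappa_\zeta)|\sim N|k|^{N-1}$, we have $\int_{\Gamma_\omega}\|g_\zeta\|\,|dx|\le CM/|k|$, with $C$ independent of $k$.

First suppose that $\operatorname{Re}((\kappa_\zeta-k)v_\omega)\ge0$. Integrating from infinity along $\Gamma_\omega$ gives

$$y_\zeta(x)=\delta_{\zeta,1}-\int_x^\infty e^{(\kappa_\zeta-k)(x-t)}g_\zeta(t)\,dt.$$

The exponential has modulus at most $1$, so $\|y_\zeta-\delta_{\zeta,1}\|\le CM/|k|$ on $\Gamma_\omega$. This case includes $\zeta=1$ and, by (16), $\zeta=\omega$. All the rays contain $x_0$, so

$$\|y_\zeta(x_0)-\delta_{\zeta,1}\|\le CM/|k|\qquad\text{for every }\zeta. \tag{17}$$

Now suppose that $\operatorname{Re}((\kappa_\zeta-k)v_\omega)<0$, so that $\zeta\ne1$. Integrating outward from $x_0$ and using (17) gives $\|y_\zeta\|\le2CM/|k|$ on $\Gamma_\omega$.

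Together the two cases give $M\le1+2CM/|k|$. So $M\le2$ for large $|k|$. Since $\Phi(k)=\sum_\zeta y_\zeta(x_0)$, the lemma follows from (17). ∎

### Step 4. Resonant directions

Fix $\omega$ and write $w=(\omega-1)k$. Let $\theta\in(0,\pi/4)$ be smaller than the angle between any two distinct directions $1/(\omega'-1)$. For large $k_0$ put

$$\Sigma=\{|k|\ge k_0,\ |\arg w|\le\theta\},\qquad\sigma(k)=\sin\pi\big(\kappa_\omega(k)-k\big).$$

By Lemma 2, $|\sigma(k)|\le Ce^{\pi|\operatorname{Im}w|}$. The only points of $S$ within distance $\eta$ of $\Sigma$ are points $a_{n,\omega}$ belonging to isolated resonances. At these points $\sigma$ vanishes, and $|\sigma'(a_{n,\omega})|\to\pi|\omega-1|$.

Thus $F=\sigma\Phi$ is holomorphic on $\Sigma$. It is $O(e^{C|k|})$ there: Step 2 gives this on $\mathbb C_\eta$, and the maximum principle gives it in the omitted discs. On the two boundary rays, Lemma 3 gives

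$$\|F(k)\|\le Ce^{\pi\tan\theta\,\operatorname{Re}w}.$$

The function $Fe^{-\pi w\tan\theta}$ is therefore of exponential type in $\Sigma$ and bounded on its boundary. The opening of $\Sigma$ is less than $\pi$. By the Phragmén–Lindelöf principle, the last estimate holds throughout $\Sigma$.

Evaluate it at $a=a_{n,\omega}$, where $w=n+O(1)$. By (15),

$$\|e^{nx_0}\Phi(a+n)\rho_{a,n}\|\le Ce^{\pi n\tan\theta}.$$

The limiting direction of $a+n$ is that of $\omega/(\omega-1)$, which has positive real part. The directions excluded in Lemma 3 have negative real part. Hence $\Phi(a+n)\to1$, and

$$\limsup_{n\to\infty}\|\rho_{a_{n,\omega},n}\|^{1/n}\le e^{\pi\tan\theta-\operatorname{Re}x_0}.$$

Let $\theta\to0$, and then let $\operatorname{Re}x_0\to\log r$. This gives $r_*\ge r$ and completes the proof of Theorem B. ∎

## 6. Proof of Theorem C

Take $A=\mathbb C$ and $L=D^2+U(z)$. On $z=e^{it}$ this is $-d^2/dt^2+U(e^{it})$. Write $c_n=\rho_{-n/2,n}$.

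Let $\mathcal M$ be the set of potentials $U$, with $U(0)=0$, that satisfy the conditions of Theorem B with $r=\infty$. Let $\mathcal S$ consist of the rational members of $\mathcal M$ that vanish at $\infty$. The substitution $z\mapsto1/z$ preserves $D^2$, so it preserves $\mathcal S$.

**Lemma 4.** *If only finitely many $c_n$ are nonzero, then $U\in\mathcal S$. Every $U\in\mathcal M$ is a uniform limit of members of $\mathcal S$ on each compact subset of $\mathbb C$ that contains no pole of $U$.*

*Proof.* Suppose that $J=\{n:c_n\ne0\}$ is finite. Then $U\in\mathcal M$ by Theorem B. By (11), $f=\sum_{n\in J}f_n(z)/(k+n/2)$, where

$$\frac{f_n}{c_nz^n}-\sum_{m\in J}\frac{2f_m}{m+n}=1\qquad(n\in J).$$

The Cauchy matrix $(2/(m+n))_{m,n\in J}$ is invertible. So the $f_n$ are rational and regular at $\infty$. Hence $U=-2D\sum f_n$ is rational and vanishes at $\infty$.

Now let $U\in\mathcal M$, so that $r_*=\infty$. Replace $c_n$ by $0$ for $n>M$. By Theorem A and the first part, this defines a potential $U^{[M]}\in\mathcal S$. The truncated operators (12) converge to $K(z)$ in norm, locally uniformly on $\mathbb C$. So the corresponding functions $f$, $m_1$ and $-2Dm_1$ converge locally uniformly off $Z$. By Theorem B, $Z$ is exactly the set of poles of $U$. ∎

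**Lemma 5.** *Let $0<\alpha\le\beta<\beta'$ and $\varepsilon>0$. Suppose that $U\in\mathcal S$ has no pole on $\alpha\le|z|\le\beta$. Then some $\tilde U\in\mathcal S$ has no pole on $\alpha\le|z|\le\beta'$ and satisfies $|\tilde U-U|<\varepsilon$ on $\alpha\le|z|\le\beta$.*

*Proof.* We first recall that meromorphy of all solutions at a pole depends on only a finite jet of the potential (cf. [1]). Use the coordinate $x=\log z$, centred at the pole. Since all solutions are meromorphic, Fuchs' criterion gives $U=\sum_{j\ge-2}b_jx^j$. The exponents are integers with sum $1$, say $-m$ and $m+1$, where $m\ge0$. All solutions are meromorphic exactly when the Frobenius obstruction at step $2m+1$ vanishes. That obstruction involves only $\lambda$ and $b_{-2},\dots,b_{2m-1}$. So the property survives the addition of a holomorphic function vanishing to sufficiently high order.

Let $z_1,\dots,z_s$ be the poles of $U$ in $|z|<\alpha$. Put $Q(z)=z\prod_i(z-z_i)^M$, with $M$ large enough for all these poles. Since $U(0)=0$, we can write

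$$U/Q=F_0+F_1,$$

where $F_0$ is the sum of the principal parts at the $z_i$ and $F_1$ is holomorphic near $|z|\le\beta$.

Let $T$ be a Taylor polynomial of $F_1$, and put $V=Q(F_0+T)$. Then $V(0)=0$, and the only finite poles of $V$ are the $z_i$. The difference $V-U=Q(T-F_1)$ vanishes to order at least $M$ at each $z_i$. Hence $V\in\mathcal M$. If $T$ has high enough degree, then $|V-U|<\varepsilon/2$ on $\alpha\le|z|\le\beta$.

Finally, Lemma 4 gives $\tilde U\in\mathcal S$ within $\varepsilon/2$ of $V$ on $\alpha\le|z|\le\beta'$. ∎

**The starting potential.** Let $V_0\in\mathcal S$ have $c_1=-3$, $c_2=-2$ and all other $c_n=0$. By Theorem B and (11), its poles are the zeros of

$$\det\Big(\delta_{mn}-\frac{2c_nz^n}{m+n}\Big)_{m,n=1,2}=1+3z+z^2+\frac{z^3}3.$$

On the unit circle, the term $3z$ strictly dominates the sum of the others. By Rouché's theorem, $V_0$ has poles both inside and outside the circle, and none on it.

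Suppose that $V\in\mathcal S$ has no pole on the unit circle. If $V$ has no pole inside, its Fourier coefficients of negative index all vanish. If it has a pole inside, infinitely many of them are nonzero, since otherwise $V$ would be holomorphic on $0<|z|<1$. The same statements hold for positive indices and poles outside. In particular, one nonzero coefficient of a given sign forces infinitely many of that sign.

**The iteration.** We push the poles alternately towards $\infty$ and towards $0$. Let $\mathbb A_j=\{2^{-j}\le|z|\le2^j\}$. Suppose that $V_j\in\mathcal S$ has no pole on $\mathbb A_j$ and has nonzero Fourier coefficients of both signs, as $V_0$ does.

Choose $n_j^+>j$ and $n_j^-<-j$ with $\hat V_j(n_j^\pm)\ne0$. Put

$$\varepsilon_j=2^{-j-2}\min\big\{1,\ |\hat V_i(n_i^\pm)|:\ 0\le i\le j\big\}.$$

Apply Lemma 5, and then apply it again in the variable $1/z$. We obtain $V_{j+1}\in\mathcal S$ with no pole on $\mathbb A_{j+1}$ and with $|V_{j+1}-V_j|<\varepsilon_j$ on $\mathbb A_j$.

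After stage $i$, the coefficient of index $n_i^\pm$ changes in total by at most half its modulus. So $V_{j+1}$ again has nonzero coefficients of both signs, and the induction continues.

The $V_j$ converge locally uniformly on $\mathbb C\setminus\{0\}$ to a holomorphic function $V$. Thus $q(t)=V(e^{it})$ is entire and $2\pi$-periodic, and $\hat q(n_j^\pm)\neq0$ for every $j$.

**The spectrum.** For each $V_j$ and each $k$ with $2k\notin\mathbb Z$, the functions $z^{\pm k}\phi(z,\pm k)$ restrict to Floquet solutions on $z=e^{it}$. They have $\lambda=k^2$ and multipliers $e^{\pm2\pi ik}$. So the Hill discriminant of $V_j(e^{it})$ is $2\cos(2\pi\sqrt\lambda)$. The discriminant is continuous under uniform convergence of potentials, so $q$ has the same discriminant.

By Rofe-Beketov's theorem [10], the spectrum of a Hill operator with complex potential is the set where its discriminant lies in $[-2,2]$. For $q$ this set is $[0,\infty)$. ∎
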